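# A short proof that affine bi-Lipschitz maps detect weak compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barroso and Ferreira proved that a bounded closed convex subset of a Banach space is weakly compact if and only if each of its nonempty closed convex subsets has the fixed point property for affine bi-Lipschitz maps. We give a short proof from the Hahn–Banach and Banach–Alaoglu theorems, with no basic sequences. One further estimate makes our fixed-point-free map uniformly Lipschitz, which answers a question of the same authors.

## 1. Known results and what is new

Throughout, $X$ is a real or complex Banach space and $C\subset X$ is nonempty, bounded, closed and convex.

Domínguez Benavides, Japón Pineda and Prus [4] proved that $C$ is weakly compact if and only if every continuous affine self-map of every nonempty closed convex subset of $C$ has a fixed point. Barroso and Ferreira [1, Theorem 6.1] showed that it suffices to test affine bi-Lipschitz maps. In [2, Theorem 4.1] they shortened their proof and made the distortion arbitrarily close to $1$. We prove the theorem in that stronger form.

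**Theorem 1.**

(a) *If $C$ is weakly compact, then every continuous affine self-map of a nonempty closed convex subset of $C$ has a fixed point.*

(b) *If $C$ is not weakly compact and $0<\varepsilon<1$, then there are a nonempty closed convex set $K\subset C$ and an affine map $T\colon K\to K$ without fixed points such that*
$$
(1-\varepsilon)\|x-y\|\le\|Tx-Ty\|\le(1+\varepsilon)\|x-y\|\qquad(x,y\in K).
$$

The simplest earlier proof known to me is the one in [2]. It obtains (a) from the Schauder–Tychonoff theorem and proves (b) in three stages:

1. It finds a basic sequence in $C$ that dominates the summing basis of $c_0$. This uses the Eberlein–Šmulian theorem, Rosenthal's $\ell_1$-theorem and Rosenthal's selection of $(s)$-subsequences [8, Proposition 2.2].
2. It identifies the closed convex hull of that sequence with an infinite simplex, on which it defines a perturbation of the identity by a weighted shift.
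3. It applies the principle of small perturbations for basic sequences.

Barroso and Gallagher [3] prove a variant for weaker topologies, also by means of basic sequences.

**The new proof** is in Section 2, and it uses none of these theorems. It never shows that a sequence is basic, and it does not describe the points of $K$. It needs only a triangular system of vectors and functionals, which is constructed in full. The map is then given by one formula, and each of its three properties is a short computation.

The proof also leads to a stronger conclusion.

**Theorem 2.** *In Theorem 1(b), $K$ and $T$ can be chosen so that, in addition, there is $L<\infty$ with*
$$
\|T^mx-T^my\|\le L\|x-y\|\qquad(x,y\in K,\ m\ge1).
$$

This answers [1, Question 1], which is repeated as [2, Problem 1.4] and mentioned in [3]. Positive answers were known for $c_0$, the James spaces and $L$-embedded spaces [4], and for spaces with property $(u)$ or $(\mathfrak{su})$ [1, 2]. For the last two classes, [1, 2] also obtain a uniform lower bound for the iterates, which is not claimed here. To my knowledge, Theorem 2 is new for general $X$ and $C$. It is proved in Section 3 and is not needed for Theorem 1.

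**Sources of the ideas.** The proof of (a) is the Markov–Kakutani averaging argument. Triangular systems as witnesses of non-compactness go back to Pták [7] and James [6], so the statement of the lemma below is essentially classical. Its recursion also appears in [3, Section 3]. There the errors are controlled by a basis constant, whereas here they are absorbed directly. Small summable weights are used in [1, 2]. Monotone diagonal operators were used by Fonf, Lin and Wojtaszczyk [5] to construct power-bounded operators that are not mean ergodic. Our map is an affine operator of this kind, arranged to preserve a subset of the prescribed set $C$. The finite norming sets of Section 3 are Mazur's device.

## 2. Proof of Theorem 1

### Part (a)

Let $K\subset C$ be nonempty, closed and convex, and let $T\colon K\to K$ be continuous and affine. Fix $y\in K$. The averages $y_m=\frac1m\sum_{j=0}^{m-1}T^jy$ satisfy
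$$
Ty_m-y_m=(T^my-y)/m\to0 .
$$
So the nested sets $\{x\in K:\|Tx-x\|\le1/n\}$ are nonempty. They are closed and convex, hence weakly compact. They therefore have a common point, and it is fixed by $T$. ∎

### A triangular system

**Lemma.** *If $C$ is not weakly compact, then there are points $x_1,x_2,\ldots\in C$ and a bounded sequence $g_1,g_2,\ldots$ in the dual of $Y=\overline{\operatorname{span}}\{x_k\}$ such that*
$$
g_n(x_k)=\begin{cases}0,&k\le n,\\ 1,&k>n.\end{cases}\tag{1}
$$

*Proof.* The set $C$ is weakly closed but not weakly compact, while its weak\* closure in $X^{**}$ is weak\* compact. So that closure contains a point $z\notin X$. Fix $M>1/\operatorname{dist}(z,X)$.

Let $E\subset X$ be a finite-dimensional subspace. By Hahn–Banach, the norm of $z$ on the annihilator $E^\perp\subset X^*$ equals $\operatorname{dist}(z,E^{\perp\perp})=\operatorname{dist}(z,E)>1/M$. Hence some $f\in E^\perp$ satisfies $z(f)=1$ and $\|f\|\le M$.

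Start with any $x_1\in C$. Given $x_1,\dots,x_n$, choose such a functional $f_n$ for $E=\operatorname{span}\{x_1,\dots,x_n\}$. Since $z$ is in the weak\* closure of $C$, we can then choose $x_{n+1}\in C$ with $|f_j(x_{n+1})-1|\le2^{-n-2}$ for all $j\le n$. Thus
$$
f_n(x_k)=0\quad(k\le n),\qquad |f_n(x_k)-1|\le2^{-k-1}\quad(k>n).
$$

For a finite sum $u=\sum_k a_kx_k$, put $t_n=\sum_{k>n}a_k$ and $t=\max_{n\ge1}|t_n|$. For $k\ge2$ we have $|a_k|=|t_{k-1}-t_k|\le2t$. So, for every $n\ge1$,
$$
|f_n(u)-t_n|\le\sum_{k>n}2^{-k-1}|a_k|\le t/2 .\tag{2}
$$
Hence $t\le M\|u\|+t/2$, that is,
$$
t\le2M\|u\| .\tag{3}
$$
By (3), $g_n(u)=t_n$ is a well-defined linear functional of norm at most $2M$ on $\operatorname{span}\{x_k\}$. It satisfies (1) and extends to $Y$ by continuity. ∎

### Part (b)

The idea is to move each coordinate $g_n(x)$ slightly towards $1$.

Let $K=\overline{\operatorname{conv}}\{x_k\}\subset C$ and $e_n=x_{n+1}-x_n$. By (1), $g_n(e_n)=1$ and $g_n(e_j)=0$ for $j\ne n$. Choose $\delta\in(0,1)$ such that $\delta\|g_n\|\,\|e_n\|\le\varepsilon$ for all $n$. Define an affine map $T\colon Y\to Y$ by the absolutely convergent series
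$$
Tx=x+\delta\sum_{n=1}^\infty2^{-n}\bigl(1-g_n(x)\bigr)e_n .\tag{4}
$$

*$T$ is bi-Lipschitz.* For $x,y\in Y$,
$$
\|(Tx-Ty)-(x-y)\|\le\delta\sum_{n=1}^\infty2^{-n}|g_n(x-y)|\,\|e_n\|\le\varepsilon\|x-y\| .
$$
Both required inequalities follow by the triangle inequality.

*$T$ maps $K$ into $K$.* By (1),
$$
Tx_k=x_k+\delta\sum_{n\ge k}2^{-n}(x_{n+1}-x_n)=(1-\delta2^{-k})\,x_k+\delta\sum_{n>k}2^{-n}x_n .
$$
The coefficients on the right are positive and add up to $1$, so $Tx_k\in K$. Since $T$ is continuous and affine, $T(K)\subset K$.

*$T$ has no fixed point.* Applying $g_n$ to (4) gives
$$
g_n(Tx)=g_n(x)+\delta2^{-n}\bigl(1-g_n(x)\bigr).\tag{5}
$$
So a fixed point would satisfy $g_n(x)=1$ for all $n$. But $g_n(x)\to0$ for every $x\in Y$, because this holds for each $x_k$ by (1) and the sequence $(g_n)$ is bounded. ∎

This completes the proof of Theorem 1.

## 3. Proof of Theorem 2

We add one requirement to the recursion in the lemma. Once $x_1,\dots,x_n$ are chosen, take a finite subset $F_n$ of the unit ball of $X^*$ such that
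$$
\|v\|\le2\max_{\varphi\in F_n}|\varphi(v)|\qquad\bigl(v\in\operatorname{span}\{x_1,\dots,x_n\}\bigr).
$$
Such a set exists because the unit sphere of this span is compact. When choosing $x_{n+1}$, require also that
$$
|\varphi(x_{n+1})-z(\varphi)|\le2^{-n-2}\qquad(\varphi\in F_1\cup\dots\cup F_n).
$$
The conditions on $x_{n+1}$ still describe a weak\* neighbourhood of $z$, so they can be met in $C$. Everything in Section 2 remains valid, and we define $K$ and $T$ as there.

**Partial sums.** Let $u=\sum_ka_kx_k$ be a finite sum with $\sum_ka_k=0$, and let $t_n=g_n(u)$ and $t$ be as in the lemma. Put
$$
v_n=\sum_{k\le n}a_kx_k,\qquad u_n=\sum_{j\le n}t_je_j,\qquad R=\sup_{x\in C}\|x\| .
$$
Note that $\|z\|\le R$. For $\varphi\in F_n$,
$$
\varphi(v_n)=\varphi(u)-t_n\,z(\varphi)-\sum_{k>n}a_k\bigl(\varphi(x_k)-z(\varphi)\bigr).
$$
The last sum has modulus at most $t/2$, exactly as in (2). Hence $\|v_n\|\le2\|u\|+(2R+1)t$.

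Since $a_1=-t_1$ and $a_k=t_{k-1}-t_k$ for $k\ge2$, we have $u_n=v_n+t_nx_{n+1}$. Together with (3), this gives
$$
\|u_n\|\le B\|u\|\quad(n\ge1),\qquad\text{where }B=2+2M(3R+1).\tag{6}
$$

**Iterates.** By (5), $1-g_n(T^ix)=(1-\delta2^{-n})^i\bigl(1-g_n(x)\bigr)$. Fix $m\ge1$. Summing the increments $T^{i+1}x-T^ix$ given by (4) over $0\le i<m$, we obtain
$$
T^mx=x+\sum_{n=1}^\infty\beta_n\bigl(1-g_n(x)\bigr)e_n,\qquad\beta_n=1-(1-\delta2^{-n})^m .
$$
The numbers $\beta_n$ lie in $[0,1]$ and decrease to $0$ as $n\to\infty$.

Let $x,y\in\operatorname{conv}\{x_k\}$. Then $u=x-y$ is a finite sum of the kind considered above. Using $\beta_j=\sum_{n\ge j}(\beta_n-\beta_{n+1})$, we get
$$
T^mx-T^my=u-\sum_{j=1}^\infty\beta_jt_je_j=u-\sum_{n=1}^\infty(\beta_n-\beta_{n+1})u_n .
$$
The weights $\beta_n-\beta_{n+1}$ are nonnegative and have sum $\beta_1\le1$. So (6) yields
$$
\|T^mx-T^my\|\le(1+B)\|x-y\| .
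$$
By continuity this holds for all $x,y\in K$, and $B$ does not depend on $m$. ∎
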